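\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Art}{\mathrm{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\wind}{\mathrm{wd}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\BC}{Bar}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\title{Integral homology of complex braid groups}
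\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We determine the integral homology of the complex braid groups $\B(2e,e,r)$ and $\B(e,e,r)$, in every dimension and for all values of the parameters. Since the exceptional cases are known, this gives the integral homology of every complex braid group. We also obtain the integral homology of the affine Artin groups of type $\widetilde A$, and we classify the irreducible complex braid groups up to isomorphism.

\tableofcontents

\section{Introduction}

\subsection{Presentation}
The subject of this paper is the integral homology of the braid groups attached to the infinite series of complex reflection groups. Let $W\subset \mathrm{GL}_r(\C)$ be a finite group generated by pseudo-reflections, and let $X$ be the complement of its reflecting hyperplanes. The braid group of $W$ is $B=\pi_1(X/W)$, and $X/W$ is a classifying space for it \cite{Bes}. The K\"unneth formula reduces homological questions to irreducible $W$. One may also suppose that all reflections have order $2$, since such \emph{2-reflection groups} already produce every $B$ (see \cite{BMR,CM}). What remains is a finite list of exceptional groups and two series, denoted $\B(2e,e,r)$ and $\B(e,e,r)$. The homology of the exceptional groups was computed in \cite{Sal,CM,Mar}; see also \cite{Gar}.

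For the two series the picture has been incomplete. The integral homology of the classical braid group $\Br(r)=\B(1,1,r)$ comes from \cite{Fuk,Coh,Vai}. That of the Artin groups $\B(2,1,r)$ and $\B(2,2,r)$ is due to Goryunov \cite{Gor}. For general $e$, Lehrer \cite{Leh} found the rational homology. Callegaro and Marin \cite{CM} computed $H_2(B,\Z)$ for both series, and the homology of $\B(2e,e,r)$ over finite fields. They also detected $4$-torsion in $H_7(\B(16,8,8),\Z)$, so that field coefficients do not settle the integral problem.

Callegaro and Salvetti \cite{CS} then related $\B(e,e,r)$ to a family of superelliptic curves. Their results include homological stability and the integral homology for $r$ odd and $e$ squarefree. Recently Bianchi, Callegaro, Caputi and Salvatore \cite{BCCS} identified the stable integral homology of both series. Weinstein \cite{Wei} treated all the classical spherical and affine Artin groups except those of type $\widetilde A$, and showed that their cohomology has no element of order $p^2$.

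\subsection{Main results}
We write $\Z_k=\Z/k\Z$, and homology has integer coefficients unless others are indicated. The groups $\Br(0)$ and $\Br(1)$ are trivial. The homology of $\Br(k)$ is recalled in section \ref{s:braids}. In rank $2$ the two series consist of dihedral Artin groups and of the product of $\Z$ with a free group, so we concentrate on $r\geq3$.

\begin{theo}\label{t:main}
Let $r\geq 3$ and $e\geq1$. For every $i$,
\begin{align*}
H_i(\B(2e,e,r))&\simeq U^0_i\oplus\bigoplus_{0\leq 2j<r}\Big(H_{i-2j}(\Br(r-2j-1))\oplus H_{i-2j-1}(\Br(r-2j-1))\Big),\\
H_i(\B(e,e,r))&\simeq U^1_i\oplus H_i(\Br(r))\oplus\bigoplus_{0<2j<r}H_{i-2j}(\Br(r-2j-1),\Z_e).
\end{align*}
The groups $U_i^0$ and $U^1_i$ vanish when $r$ is odd, and are given by Theorem \ref{t:even} when $r$ is even.
\end{theo}

The even case needs some notation. The index $\chi\in\{0,1\}$ of $U_i^\chi$ records the series. For $r=2n$ and a prime $p$, we put
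$$
\eps=\gcd(e,2),\quad m=e/\eps,\quad \nu=\val_p(n),\quad \mu=\val_p(m),\quad\lambda=\min(\mu,\nu).
$$
With $\ph$ the Euler function, we define finite groups $P(a,k)$, for $0\leq k\leq a$, and polynomials $\theta_l(q)$ by
$$
P(a,k)=\bigoplus_{i=0}^{k-1}(\Z_{p^{a-i}})^{\ph(p^{i+1})},\qquad
\sum_{l\geq0}\theta_l(q)z^l=\prod_{i\geq0}\frac{1+qz^{p^i}}{1-q^2z^{p^i}}.
$$
Finally we let
$$
\delta(a,\omega)=\begin{cases}\eps\min(a,p^\mu)-\chi&\text{if $a\geq p^\mu$ or $\omega=0$,}\\ \eps a&\text{otherwise.}\end{cases}
$$

\begin{theo}\label{t:even}
Let $r=2n\geq4$. The group $U^\chi_i$ has rank $\eps-\chi$ for $i=r-1,r$, and is finite for the other $i$. It is free for $i=r$ and zero for $i>r$. For $k\geq0$, the $p$-primary torsion of $U^\chi_{r-1-k}$ is $T_k\oplus(\Z_p)^{c_k}$, where $c_k$ and $T_k$ are as follows.
\begin{enumerate}
\item The polynomial $c(q)=\sum_k c_kq^k$ is
$$
q\sum_{j=1}^{\nu}\ \sum_{l=1}^{n/p^j-1}\delta\big(\ph(p^j),\,n-(l+1)p^j\big)\,\theta_l(q)
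+\sum_{l=1}^{\lfloor n/p^{\nu+1}\rfloor}\delta\big(p^\nu,\,n-p^\nu-lp^{\nu+1}\big)\,\theta_l(q).
$$
\item $T_k=0$ for $k\geq2$. If $\chi=0$, then $T_0$ and $T_1$ are respectively
$$
P(\nu,\lambda)^\eps\qquad\text{and}\qquad P(\lambda,\lambda)^\eps\oplus(\Z_p)^{(\nu-\lambda)(\eps p^\mu-\chi)}.
$$
If $\chi=1$, they are obtained from these two expressions by first adding and then removing the cyclic summands listed below.
$$
\begin{array}{|l|c|c|c|}
\hline
&\text{add to }T_0&\text{remove from }T_0&\text{remove from }T_1\\
\hline
\mu<\nu,\text{ or }\mu=\nu\text{ and }n\neq p^\nu&\Z_{p^{\nu+1}}&\Z_{p^{\nu-\mu+1}}&0\\
\mu=\nu\text{ and }n=p^\nu&\Z_{p^{\nu+1}}&\Z_{p^2}&\Z_p\\
\mu>\nu\text{ and }n\neq p^\nu&\Z_{p^\mu}&0&0\\
\mu>\nu\text{ and }n=p^\nu&\Z_{p^\mu}&\Z_p&\Z_p\\
\hline
\end{array}
$$
\end{enumerate}
\end{theo}

For instance $H_7(\B(16,8,8))\simeq\Z^3\oplus\Z_4^2\oplus\Z_2^4$. More examples are given in section \ref{ss:ex}. The torsion of $H_*(\Br(k))$ has squarefree exponent, so the two theorems locate all the higher torsion.

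\begin{cor}
Let $r\geq3$ and let $p$ be a prime.
\begin{enumerate}
\item Suppose that $r$ is odd or that $i\leq r-3$. Then $H_i(\B(2e,e,r))$ has no element of order $p^2$, and every nontrivial cyclic summand of the $p$-primary torsion of $H_i(\B(e,e,r))$ has order $p$ or $p^{\val_p(e)}$.
\item $H_*(\B(2e,e,r))$ has an element of order $p^2$ if and only if $2p^2\mid r$ and $p\mid m$. In that case its $p$-primary torsion has exponent $p^\nu$. \qed
\end{enumerate}
\end{cor}

We also obtain the affine family that is not covered by \cite{Wei}. Its rational cohomology was computed in \cite{CMS}.

\begin{cor}\label{c:affine}
For $r\geq3$, the $i$-th homology group of the Artin group of type $\widetilde A_{r-1}$ is
$$
Y_i\oplus\bigoplus_{0\leq 2j<r}H_{i-2j}(\Br(r-2j-1)).
$$
Here $Y_i=0$ if $r$ is odd or $i\geq r$. If $r=2n$, then $Y_{r-1}=\Z^2$ and the other $Y_i$ are finite. The $p$-primary part of $Y_{r-2}$ is $P(\nu,\nu)^2$. For $k\geq1$, that of $Y_{r-2-k}$ is elementary, of rank the coefficient of $q^k$ in $c(q)/(1+q)$, computed with $e=r$ and $\chi=0$.
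\end{cor}

In particular $Y_{r-2}$ has an element of order $r/2$, so this family has torsion of every order.

As in \cite{CM}, we start from the Salvetti complex of type $\mathbf B_r$ over $\Z[t^{\pm1}]$. We show that a subcomplex of it handles $\B(e,e,r)$. We then view the duals of both complexes as bar complexes, and pass to a divided power algebra. For $\Br(r)$ this point of view goes back to \cite{Fuk,Vai,Mark} and is developed in \cite{Wei}; for type $\mathbf B$ see also \cite{Hoa}. The main new step is Theorem \ref{t:split}. It splits the relevant complex, localized at $p$, into one cyclic module and a sum of modules killed by $p$. This removes all extension problems.

\subsection{Distinction of complex braid groups}
Callegaro and Marin \cite{CM} studied which irreducible 2-reflection groups have isomorphic braid groups, and left the question open inside the series $\B(2e,e,r)$. We settle that case in section \ref{s:iso}, which completes the classification.

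\begin{theo}\label{t:class}
On irreducible 2-reflection groups, taken up to conjugacy, the equivalence relation ``to have isomorphic braid groups'' is generated by
$$
G_{13}\sim G(6,6,2)\qquad\text{and}\qquad G(2e,e,r)\sim G(2e',e',r)\ \text{ for } e\equiv\pm e' \pmod r .
$$
\end{theo}

\begin{proof}
These coincidences hold by \cite{Ban} and \cite[\S4]{CM}. For the converse, the only case not already in \cite[\S1.3]{CM} is the one supplied by Theorem \ref{t:iso}. We go through all the cases, using the top homology in place of the sign representation used there. The rank of $W$ is the homological dimension of $B$ \cite[Prop.~1.1]{CM}, so we may fix it. Rank $1$ is trivial. We write $B_k$ for the braid group of $G_k$.

In rank $2$, recall that $G(2,1,2)$ and $G(4,4,2)$ are conjugate. Up to the listed coincidences, $B$ is one of $\B(e,e,2)$ with $e\geq3$, $\B(4,2,2)$, $B_{12}$ and $B_{22}$. The last two are the torus knot groups of types $(3,4)$ and $(3,5)$ \cite{Ban}. The quotient of $B$ by its center is respectively $\Z_2*\Z_e$ ($e$ odd) or $\Z*\Z_{e/2}$ ($e$ even), $\Z*\Z$, $\Z_3*\Z_4$ and $\Z_3*\Z_5$. These are pairwise non-isomorphic.

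Let $r\geq3$. We use the following values from \cite{Sal,CM,Mar}:
$$
\begin{array}{c|c|c|c|c|c|c}
B&B_{23},B_{24}&B_{27}&B_{28}&B_{29}&B_{31},B_{33},B_{34}&B_{30},B_{35},B_{36},B_{37}\\
\hline
H_2(B)&\Z&\Z\oplus\Z_3&\Z^2&\Z_2\oplus\Z_4&\Z_6&\Z_2
\end{array}
$$
The groups with $H_1(B)=\Z^2$ are $B_{28}$ and the $\B(2e,e,r)$. Since $H_2(\B(2e,e,4))$ has torsion, Theorem \ref{t:iso} finishes this case.

The remaining groups have $H_1(B)=\Z$. The group $H_2(\B(e,e,r))$ is $\Z_e$, $\Z_e\oplus\Z_2^\eps$ or $\Z_e\oplus\Z_2$, according as $r=3$, $r=4$ or $r\geq5$. Moreover $H_2(\Br(r+1))=\Z_2$. In a given rank, $H_2$ therefore leaves only three kinds of pairs to separate.
\begin{itemize}
\item Two Artin groups of different spherical types. These are not isomorphic by \cite{Par}.
\item The pair $B_{23}$, $B_{24}$. These are not isomorphic by \cite[Lemma 1.7]{CM}.
\item One of $B_{31},B_{33},B_{34}$ and the group $\B(3,3,r)$ of the same rank. The first has $H_r=\Z$ by \cite{CM,Mar}, and the second has $H_r=0$ by Theorems \ref{t:main} and \ref{t:even}. \qedhere
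\end{itemize}
\end{proof}

\section{Homology of the classical braid group}\label{s:braids}

\subsection{The bar complex}
Let $\binom{a+b}{a}_{-1}$ be the Gaussian binomial coefficient evaluated at $-1$. It is zero if $a$ and $b$ are both odd, and it equals $\binom{\lfloor a/2\rfloor+\lfloor b/2\rfloor}{\lfloor a/2\rfloor}$ otherwise. Let $\HH$ be the commutative ring with $\Z$-basis $x_0=1,x_1,x_2,\dots$ and product $x_ax_b=\binom{a+b}{a}_{-1}x_{a+b}$. We grade it by giving \emph{length} $k$ to $x_k$. We have
$$
\HH=\Z[x_1]/(x_1^2)\otimes\Gamma ,
$$
where $\Gamma$ is the divided power algebra with basis $b^{[k]}=x_{2k}$.

For a graded $\HH$-module $M$, we denote by $\BC(M)$ the normalized bar complex computing $\Tor^\HH(M,\Z)$. In \emph{degree} $k$ it is spanned by the $y[x_{n_1}|\cdots|x_{n_k}]$, with $y\in M$ and $n_j\geq1$, and
$$
d\big(y[x_{n_1}|\cdots|x_{n_k}]\big)=yx_{n_1}[x_{n_2}|\cdots|x_{n_k}]+\sum_{j=1}^{k-1}(-1)^jy[x_{n_1}|\cdots|x_{n_j}x_{n_{j+1}}|\cdots|x_{n_k}].
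$$
The length $r$ part of $\BC(\Z)$ is the Fuks cochain complex of $\Br(r)$, with degree $k$ corresponding to cohomological \emph{dimension} $r-k$ \cite{Fuk,Vai,Wei}.

By \cite{Fuk,Coh,Vai}, the free part of $H_*(\Br(r))$ is $\Z$ in dimension $0$ and, if $r\geq2$, in dimension $1$. The torsion is a sum of groups of prime order. The number of summands $\Z_p$ in $H_i(\Br(r))$ is the coefficient of $q^iz^r$ in
$$
\frac{1+qz^2}{(1-z)(1+q)}\Bigg(\prod_{j\geq1}\frac{1+q^{2p^j-1}z^{2p^j}}{1-q^{2p^j-2}z^{2p^j}}-1\Bigg).
$$

\subsection{A resolution at the prime $p$}
Fix a prime $p$ and let $\Gamma_p=\Gamma\otimes\Z_{(p)}$. We give \emph{weight} $k$ to $b^{[k]}$, so the weight is half the length. Put $b_i=(b^{[1]})^{p^i}/p^{(p^i-1)/(p-1)}$. Then $b_{i-1}^p=pb_i$. By Legendre's formula, if $k=\sum k_ip^i$ with $0\leq k_i<p$, then $\prod b_i^{k_i}$ is a unit multiple of $b^{[k]}$.

Following Tate \cite{Tat}, we adjoin to $\Gamma_p$ exterior variables $\xi_i$ ($i\geq0$) of degree $1$ and divided power variables $\eta_i$ ($i\geq1$) of degree $2$. Both $\xi_i$ and $\eta_i$ have weight $p^i$. We obtain a differential graded algebra $\TT$ by setting
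$$
d\xi_i=b_i,\qquad d\eta_i^{[k]}=(b_{i-1}^{p-1}\xi_{i-1}-p\xi_i)\,\eta_i^{[k-1]}.
$$

\begin{lemma}\label{l:tate}
$\TT$ is a free resolution of $\Z_{(p)}$ over $\Gamma_p$.
\end{lemma}
\begin{proof}
Modulo $p$, the variables $b_i,\xi_i,\eta_{i+1}$ generate the periodic resolution of $\F_p$ over $\F_p[b_i]/(b_i^p)$, and $\TT/p\TT$ is the tensor product of these resolutions. So each part of positive weight of $\TT$ is acyclic modulo $p$. It is free of finite rank over $\Z_{(p)}$, hence acyclic by Nakayama's lemma.
\end{proof}

For $j\geq0$, let $\Theta^j$ be the $\Z_{(p)}$-span of the monomials in the $\xi_i,\eta_i$ with $i>j$. We give it the derivation $d'$ defined by $d'\xi_i=0$ and $d'\eta_i^{[k]}=-p\xi_i\eta_i^{[k-1]}$. Let $\Theta^j_l$ be its part of weight $lp^{j+1}$. The graded rank of $\Theta^j_l$ is $\theta_l(q)$.

\begin{lemma}\label{l:theta}
For $l\geq1$, the complex $\Theta^j_l$ lies in degrees $\geq1$ and is a direct sum of complexes $\Z_{(p)}\xrightarrow{p}\Z_{(p)}$. The number of these whose target has degree $k$ is the coefficient of $q^k$ in $\theta_l(q)/(1+q)$.
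\end{lemma}
\begin{proof}
For a single index $i$, the differential $d'/p$ is acyclic in positive weights. By the K\"unneth formula the same holds on $\Theta^j$. A bounded acyclic complex of free $\Z_{(p)}$-modules is a sum of complexes $\Z_{(p)}\xrightarrow{1}\Z_{(p)}$, and the count follows from the ranks.
\end{proof}

\section{Homology of $\B(2e,e,r)$ and $\B(e,e,r)$}

\subsection{Preliminary computations}
Let $\Art$ be the Artin group of type $\mathbf B_r$, with standard generators $\sigma_1,\dots,\sigma_r$, where $\sigma_1\sigma_2\sigma_1\sigma_2=\sigma_2\sigma_1\sigma_2\sigma_1$. Define $\wind:\Art\to\Z$ by $\sigma_1\mapsto1$ and $\sigma_a\mapsto0$ for $a>1$. Then $\B(2e,e,r)\simeq\wind^{-1}(e\Z)$ (see \cite{BMR} and \cite[\S3.1]{CM}). We put
$$
R=\Z[t^{\pm1}],\qquad w=1-t,\qquad v=1-t^2,\qquad g_\chi=\frac{t^e-1}{(t-1)^\chi},\qquad \OO_\chi=R/(g_\chi),
$$
and we let $\alpha\in\Art$ act on $R$ as $t^{\wind(\alpha)}$.

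The Salvetti resolution $\mathcal S(\Art)$ of $\Z$ \cite{Sal,DS} is free over $\Z\Art$, with one generator $[J]$ of dimension $|J|$ for each $J\subset\{1,\dots,r\}$. Its boundary is
\begin{equation}\label{e:salv}
\partial[J]=\sum_{a\in J}(-1)^{\#\{a'\in J\,:\,a'<a\}}\sum_{\beta}(-1)^{\ell(\beta)}\,\tilde\beta\,[J\setminus\{a\}].
\end{equation}
Here $\beta$ runs through the minimal length representatives of $W_J/W_{J\setminus\{a\}}$, the $W_J$ being the standard parabolic subgroups of the Coxeter group, and $\tilde\beta$ is the positive lift of $\beta$. The subsets of $\{2,\dots,r\}$ give in the same way the resolution $\mathcal S(\Br(r))$ for $\Br(r)=\langle\sigma_2,\dots,\sigma_r\rangle$.

Let $K_0=R\otimes_{\Z\Art}\mathcal S(\Art)$. By Shapiro's lemma,
\begin{equation}\label{e:shapiro}
H_*(\B(2e,e,r))\simeq H_*(K_0\otimes_R\OO_0).
\end{equation}

Let $M_0=\HH\otimes R$, viewed as an $\HH$-module through the ring morphism $\HH\to\HH\otimes R$ given by
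$$
x_{2k}\mapsto v^kx_{2k},\qquad x_{2k+1}\mapsto wv^kx_{2k+1}.
$$

\begin{lemma}\label{l:bar}
The complex $\Hom_R(K_0,R)$ is isomorphic to the length $r$ part of $\BC(M_0)$, with dimension $r-k$ corresponding to degree $k$.
\end{lemma}
\begin{proof}
A subset $J$ with $k$ missing indices is encoded by $(i;n_1,\dots,n_k)$, with $i\geq0$, $n_j\geq1$ and $i+\sum n_j=r$. The missing indices are the $i+n_1+\dots+n_j+1$ for $0\leq j<k$. Thus $W_J$ has type $\mathbf B_i\times \mathbf A_{n_1-1}\times\dots\times\mathbf A_{n_k-1}$. We match the dual of $[J]$ with $x_i[x_{n_1}|\cdots|x_{n_k}]$.

In $K_0$, the inner sums of \eqref{e:salv} are quotients of Poincar\'e polynomials; see \cite[\S3.1]{CM}, where $t$ has the opposite sign. Splitting $n_j$ into $c$ and $n_j-c$ has coefficient $\binom{n_j}{c}_{-1}$. Splitting $i$ into $h$ and $c=i-h$ has coefficient
$$
\binom{h+c}{h}_{-1}\ \prod_{j=h}^{h+c-1}\big(1-(-1)^jt\big).
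$$
The product equals $v^{c/2}$ if $c$ is even, and $wv^{(c-1)/2}$ if $c$ is odd and $h$ is even. In the remaining case the binomial coefficient vanishes. These are the structure constants of $\HH$ and of $M_0$.

Finally we multiply $[J]$ by $\prod_{a\notin J}(-1)^{a-1}$. The sign in \eqref{e:salv} becomes $(-1)^{\#\{a'\notin J\,:\,a'<a\}}$, which is the sign of the bar complex.
\end{proof}

\subsection{A complex for $\B(e,e,r)$}
Let $\pi:\Art\to\Br(r)$ be the retraction that kills $\sigma_1$.

\begin{lemma}\label{l:chain}
Send $[J]$ to $[J]$ if $1\notin J$, and to $0$ if $1\in J$. This defines a $\pi$-equivariant chain map $\mathcal S(\Art)\to\mathcal S(\Br(r))$.
\end{lemma}
\begin{proof}
We only have to check that, for $1\in J$, the coefficient of $[J\setminus\{1\}]$ in $\partial[J]$ is killed by $\pi$. Let $\{1,\dots,i\}$ be the connected component of $1$ in $J$, and put $\alpha_j=\sigma_j\sigma_{j-1}\cdots\sigma_1$. The minimal representatives of the cosets of the symmetric group in the Coxeter group of type $\mathbf B_i$ lift to the products $\alpha_{j_1}\cdots\alpha_{j_k}$, with $1\leq j_1<\dots<j_k\leq i$. So the coefficient is
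$$
(1-\alpha_1)(1+\alpha_2)\cdots(1+(-1)^i\alpha_i),
$$
and $\pi(\alpha_1)=1$.
\end{proof}

Let $K_1\subset K_0$ be the $R$-submodule with basis the $[J]$ for $1\in J$ and the $w[J]$ for $1\notin J$. By Lemma \ref{l:chain} it is a subcomplex. By Lemma \ref{l:bar}, its $R$-dual is the length $r$ part of $\BC(M_1)$, where
$$
M_1=Rw^{-1}x_0\oplus\bigoplus_{i>0}Rx_i\ \subset\ M_0\otimes_RR[w^{-1}].
$$

\begin{prop}\label{p:beer}
$H_i(\B(e,e,r))\simeq H_i(\Br(r))\oplus H_i(K_1\otimes_R\OO_1)$.
\end{prop}
\begin{proof}
Let $\Sigma$ be the cyclic $e$-fold cover of the disc, totally ramified over $r$ points. Braids act on it by the lifts that fix the boundary pointwise. Callegaro and Salvetti \cite[\S\S1--2]{CS} show that $\B(e,e,r)$ is classified by the corresponding $\Sigma$-bundle over the configuration space. This bundle has a section, whence
$$
H_i(\B(e,e,r))\simeq H_i(\Br(r))\oplus H_{i-1}(\Br(r),H_1(\Sigma)).
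$$

We have $\Art=F\rtimes\Br(r)$, where $F=\Ker\pi$ is the free fundamental group of the $r$-punctured disc with its usual braid action \cite{CP}. The standard generators of $F$ are conjugates of $\sigma_1$. Let $F_0=F\cap\Ker\wind$, so that $\Art/F_0=\Br(r)\times\Z$, and let $V=H_1(F_0)$. Replacing the punctured disc by a wedge of $r$ circles, we get
$$
V=\{a\in R^r:\textstyle\sum a_j=0\},
$$
a free $R$-module. Up to homotopy, $\Sigma$ is the $e$-fold cover of this wedge with $r$ discs attached, along $g_1$ times the basis vectors. Hence $H_1(\Sigma)=\{a\in\OO_1^r:\sum a_j=0\}$. In other words, the covering map induces an equivariant isomorphism $V\otimes_R\OO_1\simeq H_1(\Sigma)$.

The coinvariants $\mathcal S(\Art)_{F_0}$ form a complex of free $R[\Br(r)]$-modules, with homology $\Z$ in dimension $0$ and $V$ in dimension $1$. By Lemma \ref{l:chain} this complex surjects onto $\mathcal S(\Br(r))$, and the map is an isomorphism on $H_0$. The kernel $\mathcal N$ is free over $R[\Br(r)]$ on the elements used to define $K_1$, and its only homology is $V$, in dimension $1$. Since $V$ is $R$-free, $\mathcal N\otimes_R\OO_1$ is a bounded complex of free $\OO_1[\Br(r)]$-modules whose only homology is $H_1(\Sigma)$, in dimension $1$. Its coinvariants under $\Br(r)$ are $K_1\otimes_R\OO_1$. Therefore $H_i(K_1\otimes_R\OO_1)\simeq H_{i-1}(\Br(r),H_1(\Sigma))$.
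\end{proof}

The module $V$ is the reduced Burau representation. The homology of $\Br(r)$ with coefficients in $V\otimes\C$ was computed by Chen \cite{Che}.

\subsection{Reduction to the divided power algebra}
From now on we treat both series together, and we write $K,M,g,\OO$ for $K_\chi,M_\chi,g_\chi,\OO_\chi$. Let $M^\ev$ be the part of even length of $M$, which is a $\Gamma$-module. Let $D$ be the tensor product over $\Gamma$ of $M^\ev$ with the normalized bar resolution of $\Z$. It is a complex of free $R$-modules, of finite rank in each length, and it vanishes in odd lengths.

\begin{lemma}\label{l:reduce}
As a length-graded complex of $R$-modules, $\BC(M)$ is quasi-isomorphic to
$$
D\oplus\bigoplus_{j\geq\chi}x_{2j+1}\otimes\BC(\Z),
$$
where $t$ acts as $1$ on the second summand.
\end{lemma}
\begin{proof}
We resolve $\Z$ over $\HH$ by the tensor product of the periodic resolution $\mathcal P$ over $\Z[x_1]/(x_1^2)$ and the bar resolution over $\Gamma$. Tensoring $M$ with $\mathcal P$ gives the complex
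$$
\cdots\xrightarrow{x_1}M\xrightarrow{x_1}M .
$$
The element $x_1$ kills the odd part $M^{\mathrm{odd}}$, and it maps $M^\ev$ injectively into $M^{\mathrm{odd}}$. The cokernel is $Q=\bigoplus_{j\geq\chi}(R/w)x_{2j+1}$.

So, over $\Gamma\otimes R$, this complex is the direct sum of $M^\ev$ in degree $0$ and of one complex $M^\ev\to M^{\mathrm{odd}}$ in degrees $k+1,k$ for each $k\geq0$. It is therefore quasi-isomorphic to $M^\ev\oplus\big(Q\otimes(\Z\otimes_{\Z[x_1]/(x_1^2)}\mathcal P)\big)$. Since $w$ divides $v$, the augmentation ideal of $\Gamma$ kills $Q$. Tensoring with the resolution over $\Gamma$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The case $g=1$ being trivial, suppose $\deg g>0$. The module $\Hom_\Z(\OO,\Z)$ is free of rank one over $\OO$, generated by the functional ``coefficient of $t^{\deg g-1}$''. Hence
$$
\Hom_\Z(K\otimes_R\OO,\Z)\simeq\Hom_R(K,R)\otimes_R\OO .
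$$
The right-hand side is quasi-isomorphic to the cone of multiplication by $g$ on the length $r$ part of $\BC(M)$.

We apply Lemma \ref{l:reduce}. The summand of index $j$ contributes the cone of the integer $g(1)$ on the cochain complex of $\Br(r-2j-1)$. The source is shifted in dimension by $2j$ and the target by $2j+1$. Now we dualize over $\Z$. If $\chi=0$, then $g(1)=0$ and we get $H_{i-2j}\oplus H_{i-2j-1}$ of $\Br(r-2j-1)$. If $\chi=1$, then $g(1)=e$ and we get $H_{i-2j}(\Br(r-2j-1),\Z_e)$.

We define $U^\chi_*$ as the homology of the $\Z$-dual of the length $r$ part of $D\otimes_R\OO$. It vanishes for $r$ odd. The theorem now follows from \eqref{e:shapiro} and Proposition \ref{p:beer}.
\end{proof}

\subsection{A splitting over $\Z_{(p)}[t^{\pm1}]$}
Let $r=2n\geq4$ and fix a prime $p$. Until the end of section \ref{ss:higher} everything is localized at $p$; in particular $R=\Z_{(p)}[t^{\pm1}]$. By Lemma \ref{l:tate} we may replace the length $r$ part of $D$ by the weight $n$ part $C$ of $M^\ev\otimes_\Gamma\TT$. By universal coefficients:
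\begin{equation}\label{e:uct}
\text{$H_k(C\otimes_R\OO)$ has the rank of $U^\chi_{r-k}$ and the $p$-primary torsion of $U^\chi_{r-1-k}$.}
\end{equation}

For $\chi=0$, an $R$-basis of $C$ is given by the monomials of weight $n$ in the $b_i,\xi_i,\eta_i$. Here the exponents of the $b_i$ are less than $p$, and the $\eta_i$ occur through their divided powers. For $\chi=1$, the monomials that contain no $b_i$ are divided by $w$. In both cases the differential is the derivation given by
\begin{equation}\label{e:diff}
db_i=0,\qquad d\xi_i=v^{p^i}b_i,\qquad d\eta_i^{[k]}=\big(v^{\ph(p^i)}b_{i-1}^{p-1}\xi_{i-1}-p\xi_i\big)\eta_i^{[k-1]}.
\end{equation}

Let $n_0\in\{1,\dots,p-1\}$ be the residue of $n/p^\nu$ modulo $p$. For $0\leq j\leq\nu$ we define a monomial $\ell_j$ and integers $a_j$, $\omega_{j,l}$ as follows:
$$
\begin{array}{llll}
\ell_j=b_j^{p-1}\xi_j,&a_j=\ph(p^{j+1}),&\omega_{j,l}=n-(l+1)p^{j+1}&\text{if }j<\nu,\\[2pt]
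\ell_\nu=b_\nu^{n_0},&a_\nu=p^\nu,&\omega_{\nu,l}=n-p^\nu-lp^{\nu+1}.&
\end{array}
$$
The index $l\geq0$ ranges over the integers for which $\ell_j\Theta^j_l$ has weight at most $n$. We put
$$
f_{j,l}=v^{a_j}/w^\chi\ \text{ if }\omega_{j,l}=0,\qquad f_{j,l}=v^{a_j}\ \text{ otherwise.}
$$

Let $E^j$ be the following graded module, with zero differential. It is the sum over $l\geq1$ of copies of $R/(p,f_{j,l})$. The number of copies in degree $k$ is the coefficient of $q^k$ in $q^{\deg\ell_j}\theta_l(q)/(1+q)$. Put $E=\bigoplus_{j=0}^\nu E^j$.

\begin{theo}\label{t:split}
There is an $R$-linear quasi-isomorphism $C\to H_0(C)\oplus E$.
\end{theo}

\begin{proof}
\emph{Step 1: a filtration that splits modulo $p$.}
The \emph{level} of a monomial is the least $j$ such that it contains one of $b_j,\xi_j,\eta_{j+1}$. In weight $n$ the level is at most $\nu$. By \eqref{e:diff}, the basis elements of level $\geq j$ span a subcomplex $\mathcal F^j$. Let $\gr^j=\mathcal F^j/\mathcal F^{j+1}$.

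The differential can raise the level of a monomial of level $j$ in only two ways: through the relation $b_j^p=pb_{j+1}$, or through the term $-p\xi_{j+1}$ of $d\eta_{j+1}$. Both introduce a factor $p$. So we have a decomposition of complexes
\begin{equation}\label{e:modp}
C/pC=\bigoplus_{j=0}^\nu\gr^j/p\,\gr^j .
\end{equation}

\emph{Step 2: the graded pieces.}
Fix $j$, and let $y$ run through the monomials in the $b_i,\xi_i,\eta_i$ with $i>j$ such that $\ell_jy$ has weight $n$. If $j<\nu$, let $y^+$ be obtained from $y$ by raising the divided exponent of $\eta_{j+1}$ by one. If $j=\nu$, let $y^+=b_\nu^{n_0-1}\xi_\nu y$.

Looking at weights modulo $p^{j+1}$, we see that the monomials of level $j$ and weight $n$ are exactly the $\ell_jy$ and the $y^+$. We call the corresponding basis elements \emph{lower} and \emph{upper}. A lower monomial always contains $b_j$, so it is never divided by $w$.

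Write $y=\beta\zeta$, where $\beta$ is a monomial in the $b_i$ and $\zeta\in\Theta^j_l$. Then $\beta$ is determined by $l$. The factors $b_i$ of $y^+$ have total weight $\omega_{j,l}$. By \eqref{e:diff}, the differential in $\gr^j$ of the upper basis element attached to $y$ is
$$
f_{j,l}\,\ell_jy+(\text{a combination of upper basis elements}).
$$
Let $L$ be the span of the upper basis elements. Since the $f_{j,l}$ are nonzero, $d$ is injective on $L$ and $L\cap dL=0$. Thus $L\oplus dL$ is an acyclic subcomplex of $\gr^j$. The quotient by it is $\overline{\gr}^j=\bigoplus_y(R/f_{j,l})\,\ell_jy$.

We now compute $d(\ell_jy)$ in $\overline{\gr}^j$. There are four kinds of terms.
\begin{itemize}
\item The term $(d\ell_j)y$ is zero if $j=\nu$. If $j<\nu$ it is $pv^{p^j}b_{j+1}y$, which is a multiple of an upper monomial or has level greater than $j$.
\item The term $v^{\ph(p^{j+1})}b_j^{p-1}\xi_j$ of $d\eta_{j+1}$ gives zero if $j<\nu$, because $\xi_j^2=0$. If $j=\nu$ it gives a multiple of an upper monomial, because $b_j^{n_0}b_j^{p-1}\xi_j=pb_{j+1}b_j^{n_0-1}\xi_j$.
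\item The terms $d\xi_i$ for $i>j$, and the first terms of $d\eta_i$ for $i>j+1$, are divisible by $v^{p^{j+1}}$, hence by $v^{a_j}$.
\item The terms $-p\xi_i$ of $d\eta_i$, for $i>j$, add up to $\pm\ell_j\beta\,d'\zeta$.
\end{itemize}
Only the last kind survives. Up to the sign of the differential, we get
$$
\overline{\gr}^j\simeq\bigoplus_{l}(R/f_{j,l})\otimes\Theta^j_l,\qquad\text{with degrees shifted by }\deg\ell_j .
$$

Each $R/f_{j,l}$ is free over $\Z_{(p)}$. By Lemma \ref{l:theta}, the part $l\geq1$ is a sum of complexes $R/f_{j,l}\xrightarrow{p}R/f_{j,l}$. Reducing their targets modulo $p$ gives a surjective quasi-isomorphism from this part onto $E^j$. We thus have a surjective chain map $\rho_j:\gr^j\to E^j$, which is also surjective on homology. The homology of $\Ker\rho_j$ is the part $l=0$. It is $\Z$-torsion free and lies in degree $\deg\ell_j\in\{0,1\}$. Note also that $E^j$ lies in degrees $\geq2$ for $j<\nu$, and that $E^\nu$ lies in degrees $\geq1$.

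\emph{Step 3: assembling the pieces.}
Since $pE^j=0$, the map $\rho_j$ factors through $\gr^j/p\,\gr^j$. By \eqref{e:modp}, the $\rho_j$ therefore define a chain map $\rho:C\to E$. It sends $\mathcal F^j$ to $\bigoplus_{i\geq j}E^i$ and induces $\rho_j$ on the graded pieces. Hence $\rho$ is onto, and its kernel $C'$ has a filtration with quotients $\Ker\rho_j$. By the long exact sequences of this filtration, $H_k(C')=0$ for $k\geq2$ and $H_1(C')$ is $\Z$-torsion free.

On the other hand $\Gamma\otimes\Q$ is the polynomial ring on $b^{[1]}$, and $b^{[1]}$ acts injectively on $M^\ev\otimes\Q$. So $H_1(C')\otimes\Q=H_1(C)\otimes\Q=0$, and therefore $H_1(C')=0$.

It follows that $\rho$ is an isomorphism on $H_k$ for $k\geq2$, and is injective on $H_1$. The degree $1$ part of $E$ is contained in $E^\nu$. Moreover $\gr^\nu=\mathcal F^\nu$ is a subcomplex of $C$, on which $\rho$ equals $\rho_\nu$. So $\rho$ is also surjective on $H_1$. Since $E$ vanishes in degree $0$, the map formed by $\rho$ and the projection $C\to H_0(C)$ is a quasi-isomorphism.
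\end{proof}

We say that we are in the \emph{special case} if $\chi=1$ and $n=p^\nu$. As $n\geq2$, this forces $\nu\geq1$.

\begin{lemma}\label{l:H0}
$H_0(C)=R/I$, where $I$ is generated by the $p^{\nu-i}v^{p^i}$ for $0\leq i\leq\nu$. In the special case the last generator $v^n$ is replaced by $v^n/w$.
\end{lemma}
\begin{proof}
In degree $0$, $C$ is free on $b^{[n]}$. In degree $1$ it is spanned by the $b^{[n-p^i]}\xi_i$ with $p^i\leq n$, whose differentials are unit multiples of $\binom{n}{p^i}v^{p^i}b^{[n]}$. Such a generator is divided by $w$ exactly when $\chi=1$ and $n=p^i$. For $i\leq\nu$ we have $\val_p\binom{n}{p^i}=\nu-i$. The relations with $i>\nu$ follow from the one with $i=\nu$.
\end{proof}

\subsection{The elementary torsion}
By Theorem \ref{t:split}, $C\otimes_R\OO$ is quasi-isomorphic to the cone of $g$ on $R/I\oplus E$. A power of $v$ kills this module.

We first reduce to the case $m=p^\mu$. Let $e'=\eps p^\mu$ and $m'=e/e'$, so that $m'$ is prime to $p$. The polynomial $g$ is the product of the analogous polynomial for $e'$ and of $1+t^{e'}+\dots+t^{e'(m'-1)}$. The second factor takes the value $m'$ at $t=1$, and the value $m'$ or $1$ at $t=-1$. It therefore acts invertibly on every $R$-module killed by a power of $v$. Replacing $e$ by $e'$ changes neither $\eps$ nor $\mu$, so \emph{we assume from now on that $m=p^\mu$}. Then
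\begin{equation}\label{e:gmodp}
g\equiv(t^\eps-1)^{p^\mu}/(t-1)^\chi\pmod p .
\end{equation}

\begin{prop}\label{p:elem}
The homology in degree $k$ of the cone of $g$ on $E$ is $(\Z_p)^{c_k}$.
\end{prop}
\begin{proof}
The kernel and the cokernel of $g$ on $R/(p,f_{j,l})$ both have dimension $\deg\gcd(f_{j,l},g)$ over $\F_p$, the gcd being taken in $\F_p[t]$. Write $f_{j,l}=v^a/w^\kappa$, with $a=a_j$ and $\kappa\in\{0,\chi\}$. By \eqref{e:gmodp} this degree is
$$
\min(a-\kappa,p^\mu-\chi)+(\eps-1)\min(a,p^\mu)\quad\text{for $p$ odd},\qquad
\min(2a-\kappa,\eps2^\mu-\chi)\quad\text{for $p=2$}.
$$
When $p=2$ and $\eps=1$ we have $\mu=0$. In all cases the value is $\delta(a_j,\omega_{j,l})$.

A copy of $R/(p,f_{j,l})$ in degree $k$ contributes to the degrees $k$ and $k+1$, which cancels the denominator $1+q$. The Poincar\'e polynomial of the homology is thus
$$
\sum_{j=0}^\nu\sum_{l\geq1}q^{\deg\ell_j}\,\delta(a_j,\omega_{j,l})\,\theta_l(q).
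$$
After shifting the indices $j<\nu$ by one, this is $c(q)$.
\end{proof}

\subsection{The higher torsion}\label{ss:higher}
It remains to find the cokernel and the kernel of $g$ on $R/I$. They lie in degrees $0$ and $1$. Since $(R/I)\otimes\Q=\Q[t]/(v)$, both have rank $\eps-\chi$.

Put $s=t^2$, $u=s-1=-v$ and $S=\Z_{(p)}[s^{\pm1}]$. Let $I_a\subset S$ be the ideal generated by the $p^{a-i}u^{p^i}$ for $0\leq i\leq a$, and let
$$
h=\frac{s^m-1}{s-1}=\sum_{k=1}^{p^\mu}\binom{p^\mu}{k}u^{k-1}.
$$
We shall use that $\val_p\binom{p^a}{k}=a-\val_p(k)$ for $1\leq k\leq p^a$. We shall also use the following two remarks.

If $e$ is even, then $g=s^m-1$ for $\chi=0$ and $g=(1+t)h$ for $\chi=1$. Moreover $v^n/w=\pm(1+t)u^{n-1}$, and
\begin{equation}\label{e:even}
R=S\oplus(1+t)S,\qquad (1+t)R=uS\oplus(1+t)S .
\end{equation}

If $e$ is odd, then $t$ is a power of $s$ in $\OO$. So $\OO=S/(s^m-1)$ for $\chi=0$ and $\OO=S/(h)$ for $\chi=1$. In the second ring $1+t$ is invertible, because $g(-1)=1$.

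\begin{prop}\label{p:T0}
The torsion subgroup of $R/(I,g)$ is the group $T_0$ of Theorem \ref{t:even}.
\end{prop}
\begin{proof}
Let $N=S/(I_\nu,s^m-1)$. Let $N'=N/(h)$, or $N'=N/(h,u^{n-1})$ in the special case. The two remarks above give
$$
R/(I,g)\simeq N^{\eps-\chi}\oplus (N')^{\chi}.
$$
Since $u$ is nilpotent in $N$, we may compute in $\Z_{(p)}[u]$.

\emph{The group $N$.} The polynomial $s^{p^a}-1$ is monic of degree $p^a$ in $u$, and is congruent to $u^{p^a}$ modulo $pI_{a-1}$. Hence $I_a=pI_{a-1}+(s^{p^a}-1)$ for $a \geq 1$. Also $I_a=L_a\oplus(s^{p^a}-1)$, where $L_a$ is the $\Z_{(p)}$-span of the $p^{a-i}u^k$ with $p^i\leq k<p^{i+1}$ and $i<a$.

If $\mu\geq\nu$, then $s^m-1\in I_\nu$. If $\mu<\nu$, then
$$
I_\nu+(s^m-1)=p^{\nu-\mu}I_\mu+(s^m-1)=p^{\nu-\mu}L_\mu\oplus(s^m-1).
$$
In both cases $N$ is the direct sum of the cyclic modules generated by the $u^k$ with $k<p^\lambda$. The generator $1$ is free, and $u^k$ has order $p^{\nu-i}$ for $p^i\leq k<p^{i+1}$. Thus $N\simeq\Z_{(p)}\oplus P(\nu,\lambda)$, which settles the case $\chi=0$.

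\emph{The group $N'$.} In $N$ we have $uh=0$, so the ideal $(h)$ is $\Z_{(p)}h$. We write
$$
h=p^\mu+\sum_{i=0}^{\mu-1}p^{\mu-1-i}\beta_i,\qquad \beta_i=p^{i+1-\mu}\sum_{p^i<k\leq p^{i+1}}\binom{p^\mu}{k}u^{k-1}.
$$
The polynomial $\beta_i$ has coefficients in $\Z_{(p)}$. Its leading coefficient is a unit and the others are divisible by $p$. For $i<\lambda$ we can therefore take $\beta_i$ in place of $u^{p^{i+1}-1}$ as a generator, of order $p^{\nu-i}$. For $i\geq\nu$ we have $\beta_i=0$ in $N$. We distinguish three cases.

(a) \emph{$\mu>\nu$.} Here $h=p^\mu$ in $N$, so $N/(h)\simeq\Z_{p^\mu}\oplus P(\nu,\nu)$. In the special case we also kill the generator $u^{n-1}$, which has order $p$.

(b) \emph{$\mu\leq\nu$, excluding the special case with $\mu=\nu$.} If $\mu=0$, then $h=1$ and $N'=0$, in agreement with the table. If $\mu\geq1$, we use $h=0$ to eliminate $\beta_{\mu-1}$. Its relation $p^{\nu-\mu+1}\beta_{\mu-1}=0$ becomes $p^{\nu+1}\cdot1=0$. So we gain a summand $\Z_{p^{\nu+1}}$ and lose a summand $\Z_{p^{\nu-\mu+1}}$.

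In the special case with $\mu<\nu$, the relation $u^{n-1}=0$ is redundant. Indeed $h\equiv u^{p^\mu-1}\pmod p$ and $\ph(p^\nu)\geq p^\mu$, so that
$$
u^{n-1}=u^{p^{\nu-1}}u^{\ph(p^\nu)-1}\in(pu^{p^{\nu-1}},h)\subset I_\nu+(h).
$$

(c) \emph{The special case with $\mu=\nu$.} Here $\beta_{\nu-1}=u^{n-1}$ in $N$, and killing it removes a summand $\Z_p$. After that $h=p\beta'$, with
$$
\beta'=p^{\nu-1}+\sum_{i=0}^{\nu-2}p^{\nu-2-i}\beta_i .
$$
If $\nu=1$, then $\beta'=1$ and $N'\simeq P(1,1)$, in agreement with the table. If $\nu\geq2$, we take $\beta'$ as a generator in place of $\beta_{\nu-2}$. The relations $h=0$ and $p^2\beta_{\nu-2}=0$ become $p\beta'=0$ and $p^{\nu+1}\cdot1=0$. In total we gain a summand $\Z_{p^{\nu+1}}$ and lose a summand $\Z_{p^2}$.
\end{proof}

\begin{prop}\label{p:T1}
The torsion subgroup of the kernel of $g$ on $R/I$ is the group $T_1$ of Theorem \ref{t:even}.
\end{prop}
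\begin{proof}
This kernel is $\Tor_1^R(R/I,\OO)=\Ker(I\otimes_R\OO\to\OO)$. As $\OO$ is torsion free, we have to compute the torsion of $I\otimes_R\OO$.

Let $\gamma_0,\dots,\gamma_\nu$ be the generators of $I$ given by Lemma \ref{l:H0}. They satisfy
\begin{equation}\label{e:pres}
p\gamma_i=v^{\ph(p^i)}\gamma_{i-1}\qquad(1\leq i\leq\nu),
\end{equation}
where the last coefficient is divided by $w$ in the special case. This is a presentation of $I$. Indeed, reduction modulo $p$ shows that in any relation the coefficient of $\gamma_\nu$ is divisible by $p$. We remove it using \eqref{e:pres}, divide the remaining generators by $p$, and conclude by induction on $\nu$.

For $i>\mu$ we have $\ph(p^i)\geq p^\mu$. By \eqref{e:gmodp}, the coefficient of $\gamma_{i-1}$ in \eqref{e:pres} is then of the form $pz_i$ in $\OO$, also in the special case. Over $\OO$ the relation reads $p(\gamma_i-z_i\gamma_{i-1})=0$. Consequently, if $\nu>\mu$,
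$$
I\otimes_R\OO\simeq (I_\mu R\otimes_R\OO)\oplus(\OO/p\OO)^{\nu-\mu},\qquad\dim_{\F_p}\OO/p\OO=\eps p^\mu-\chi .
$$
It is thus enough to treat the case $\nu\leq\mu$, where we must find $P(\nu,\nu)^\eps$, with one summand $\Z_p$ removed in the special case.

Write $I_\nu=uJ_\nu$. The group $S/J_\nu$ is the direct sum of the cyclic groups generated by the $u^k$ with $k\leq p^\nu-2$, where $u^k$ has order $p^{\nu-i}$ for $p^i\leq k+1<p^{i+1}$. So $S/J_\nu\simeq P(\nu,\nu)$. Also $h\in J_\nu$, because $s^m-1\in I_\nu$.

Suppose that $e$ is even. Then $I=uJ$, where $J=J_\nu R$, or $J=J_\nu R+(1+t)u^{n-2}R$ in the special case. We have $I\simeq J$ and $g\in J$, so there is an exact sequence
$$
0\to gR/gJ\to J/gJ\to\OO .
$$
The first term is isomorphic to the finite group $R/J$, and the last is torsion free. So the torsion of $I\otimes_R\OO$ is $R/J$. By \eqref{e:even} this is $(S/J_\nu)^2$, or $S/J_\nu\oplus S/(J_\nu,u^{n-2})$ in the special case.

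Suppose that $e$ is odd. Let $I'=I_\nu$, or $I'=I_\nu+(u^{n-1})$ in the special case. This ideal of $S$ has a presentation of the same form as \eqref{e:pres}. Over $\OO$ the two presentations agree after multiplying the generators by units. Hence $I\otimes_R\OO\simeq I'\otimes_S\OO$. The argument of the even case, carried out over $S$, gives the torsion $S/J_\nu$, or $S/(J_\nu,u^{n-2})$ in the special case.

In the special case $u^{n-2}$ generates a summand $\Z_p$ of $S/J_\nu$. This concludes the proof.
\end{proof}

Theorem \ref{t:even} now follows from \eqref{e:uct}, Theorem \ref{t:split} and Propositions \ref{p:elem}, \ref{p:T0} and \ref{p:T1}. \qed

\subsection{Affine braid groups and examples}\label{ss:ex}
Put $\tau=\sigma_1\sigma_2\cdots\sigma_r$. The group $\widetilde\Art=\Ker\wind$ is the Artin group of type $\widetilde A_{r-1}$, and $\tau^r$ generates the center of $\Art$ (see \cite{KP} and \cite[\S4]{CM}).

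\begin{proof}[Proof of Corollary \ref{c:affine}]
We have $\B(2r,r,r)=\widetilde\Art\times\langle\tau^r\rangle$, so
$$
H_i(\B(2r,r,r))\simeq H_i(\widetilde\Art)\oplus H_{i-1}(\widetilde\Art).
$$
Finitely generated abelian groups can be cancelled from direct sums, so these relations determine $H_*(\widetilde\Art)$. For $e=r=2n$ we have $\eps=2$ and $\mu=\nu$, whence $T_0=T_1=P(\nu,\nu)^2$. By Theorems \ref{t:main} and \ref{t:even}, the groups in the statement satisfy the relations.
\end{proof}

Table \ref{tab} lists the homology of $\B(e,e,r)$ in small rank. Its column $H_2$ agrees with \cite[Thm.~1.3]{CM}.

\begin{table}[htb]
\small
$$
\begin{array}{|l|c|c|c|c|c|}
\hline
r&H_2&H_3&H_4&H_5&H_6\\
\hline
3&\Z_e&0&&&\\
4&\Z_e\oplus\Z_2^\eps&\Z^{\eps-1}\oplus\Z_m\oplus\Z_{\gcd(2,m)}&\Z^{\eps-1}&&\\
5&\Z_e\oplus\Z_2&\Z_e&\Z_e&0&\\
6,\ 3\nmid e&\Z_e\oplus\Z_2&\Z_e\oplus\Z_2^\eps&\Z_e\oplus\Z_2^{\eps-1}\oplus\Z_3^\eps&\Z^{\eps-1}\oplus\Z_m&\Z^{\eps-1}\\
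6,\ 3\mid e&\Z_e\oplus\Z_2&\Z_e\oplus\Z_2^\eps&\Z_e\oplus\Z_2^{\eps-1}\oplus\Z_3^{2\eps}&\Z^{\eps-1}\oplus\Z_m\oplus\Z_3^{2\eps-1}&\Z^{\eps-1}\\
\hline
\end{array}
$$
\caption{Integral homology of $\B(e,e,r)$ for $r\leq6$; in all cases $H_0=H_1=\Z$}\label{tab}
\end{table}

\begin{remark}
We find $H_{11}(\B(3,3,12))\simeq\Z_9\oplus\Z_3$. This does not need Theorem \ref{t:split}. The top cohomology of $K_1\otimes_R\OO_1$ is visibly
$$
\OO_1/(6v,15v^2,20v^3,15v^4,6v^5,v^6/w)=\Z[\zeta]/(1-\zeta)^3,
$$
with $\zeta$ a primitive cube root of unity. Theorem 1.2(1) in the arXiv version of \cite{CS} excludes torsion of order $p^k\nmid e$ from $H_*(\Br(r),H_1(\Sigma))$ whenever $r$ or $e$ is odd. Our results confirm this for $r$ odd, but the example shows that it fails for $r$ even.

Some entries in the tables of modular Betti numbers of the November 2010 version of \cite{CM} also differ from ours. For $r=8$, $e$ odd and $p=2$ we get $1,2,3,5,7,7,6,4,1$. The values listed there have alternating sum $-1$, whereas the Euler characteristic is $0$.
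\end{remark}

\section{The isomorphism problem for $\B(2e,e,r)$}\label{s:iso}

In \cite[\S4]{CM} it is shown that $e\equiv\pm e'\pmod r$ is sufficient for $\B(2e,e,r)\simeq\B(2e',e',r)$, and that $\gcd(e,r)=\gcd(e',r)$ is necessary. We prove that the first condition is the exact one. The method is the one Charney and Crisp \cite{CC} used for automorphism groups. Nyberg-Brodda \cite{NB} has recently applied a similar argument to central extensions of $\Br(n)$ modulo its center.

Let $\mathrm{Mod}^\pm$ be the extended mapping class group of the Riemann sphere marked at $0$, $\infty$ and the $r$-th roots of unity, with $r\geq3$. We need two facts.
\begin{itemize}
\item The group $\overline\Art=\Art/\langle\tau^r\rangle$ is the subgroup of orientation preserving classes that fix $0$ and $\infty$. The image $\bar\tau$ of $\tau$ is a rotation of angle $2\pi/r$ \cite{KP,CC}.
\item Since there are at least five marked points, every isomorphism between finite index subgroups of $\mathrm{Mod}^\pm$ is the restriction of an inner automorphism (Korkmaz \cite{Kor}).
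\end{itemize}

\begin{theo}\label{t:iso}
Let $r\geq3$. Then $\B(2e,e,r)\simeq\B(2e',e',r)$ if and only if $e\equiv\pm e'\pmod r$.
\end{theo}
\begin{proof}
Only the necessity remains to be proved. Write $G_e=\wind^{-1}(e\Z)$ and $d=\gcd(e,r)$. The center of $G_e$ is generated by $\tau^{er/d}$ (see \cite[\S4]{CM}), so it equals $G_e\cap\langle\tau^r\rangle$. The quotient of $G_e$ by its center is therefore its image $\overline G_e$ in $\overline\Art$, which has index $d$.

Let $f:G_e\to G_{e'}$ be an isomorphism. The induced map $\overline G_e\to\overline G_{e'}$ is conjugation by some $\psi\in\mathrm{Mod}^\pm$. Comparing indices, we get $\gcd(e',r)=d$.

The marked points fixed by $\overline G_e$, and likewise by $\overline G_{e'}$, are exactly $0$ and $\infty$. So $\psi$ preserves the set $\{0,\infty\}$. Hence $\psi=\psi_0\iota$, where $\psi_0\in\overline\Art$ and $\iota$ is one of the maps $z,\bar z,1/z,1/\bar z$. Each of these four maps conjugates $\bar\tau$ to $\bar\tau^{\pm1}$. Now $\wind$ induces a morphism $\overline\Art\to\Z_r$, and $\wind(\tau)=1$. We deduce that
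$$
\wind(f(\tau^e))\equiv\pm e\pmod r .
$$

On the other hand, $f$ sends a generator of the center to a generator of the center. So $f(\tau^e)^{r/d}=\tau^{\pm e'r/d}$. Applying $\wind$ gives $\wind(f(\tau^e))=\pm e'$, and the theorem follows.
\end{proof}

\begin{remark}
The group $G_e\times\Z$ is a semidirect product $\widetilde\Art\rtimes\Z^2$. The action is through the morphism $\Z^2\to\Z_r$, $(a,b)\mapsto ae$, where $1\in\Z_r$ acts as conjugation by $\tau$. Two morphisms $\Z^2\to\Z_r$ with the same image differ by an element of $\mathrm{GL}_2(\Z)$. Hence $G_e\times\Z\simeq G_{e'}\times\Z$ as soon as $\gcd(e,r)=\gcd(e',r)$.

For example, $\B(2,1,5)$ and $\B(4,2,5)$ are not isomorphic, but their products with $\Z$ are. So Theorem \ref{t:iso} cannot be read from the integral homology groups. For the same reason Theorem \ref{t:class} does not extend factor by factor to reducible groups, whose classification we do not address.
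\end{remark}

\end{document}
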